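\documentclass[aps,preprint,nofootinbib]{revtex4-1}
\usepackage{amsfonts,amsmath,slashed}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title{Generalized uncertainty principle in graphene:\\ all neighbors, magnetic fields and quantized noncommutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the generalized Dirac structure of graphene, and its generalized uncertainty principle, extend exactly to hopping of any range in a uniform magnetic field. The only exceptions are fluxes of $3/2$ modulo $3$ quanta per hexagon. The field $q$-deforms the algebra of the momenta. We then find which noncommuting positions, $[X_1,X_2]=i\theta$, the lattice can carry. With no symmetry assumed, the allowed nonzero values are exactly $|\theta|>\Omega/4\pi$, where $\Omega$ is the area of a hexagon. With translation symmetry $\theta$ is quantized, and we list its values at every flux. At zero field they are the integer multiples of $\Omega/2\pi$.
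\end{abstract}

\maketitle

\section{Introduction}

Near the Dirac points, the $\pi$ electrons of graphene behave as massless Dirac fermions \cite{review}. Iorio, Pais and coworkers found that part of this description outlives the linear approximation \cite{IJMPD,IP}. They took the nearest-neighbor structure factor $\mathcal F_1$ as a new momentum $\vec P$. The identity $\mathcal F_2=|\mathcal F_1|^2-3$ then turns the Hamiltonian with second neighbors into $\slashed P-A\slashed P\slashed P$, the form associated in \cite{ADV} with a generalized uncertainty principle (GUP). In \cite{IP} they also noted that this GUP leaves room for a constant commutator $[X_1,X_2]=i\theta$. They left open whether $q$-deformed coordinates \cite{Madore} are allowed, and what $\theta$ is in graphene, for which they suggested the lowest Landau level \cite{Jackiw}.

The algebra was later worked out to second order in the carbon-carbon distance $\ell$ \cite{layers}, and an optical probe of it has recently been proposed \cite{HHG}. The construction of \cite{layers} stops at second neighbors and has no magnetic field. In \cite{lab}, noncommuting coordinates were obtained by a Bopp shift. There $\theta$ is fixed by dimensional analysis up to a coefficient, which is chosen so that $\theta=\ell^2$.

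Here we lift these restrictions, within the one-particle tight-binding theory. We obtain the Dirac structure and the GUP algebra for all neighbors, to all orders in $\ell$, in a uniform field. We prove an inequality, (\ref{main}) below, that gives the optimal lower bound on the noncommutativity. We then answer both questions of \cite{IP}: the momenta are $q$-deformed, the coordinates cannot be, and $\theta$ takes exactly the values (\ref{theta}). At zero field $\ell^2$ is not among them.

Several ingredients have a history. At zero field, the polynomials of Section~\ref{dirac} reduce to the classical Chebyshev polynomials in two variables \cite{Koornwinder}. Generators and relations for the threefold-symmetric part of the quantum torus were studied in \cite{FW,EOR}, and a quantum group for the magnetic honeycomb lattice appears in \cite{EJT}. What we add is their use for the Dirac structure, with a control of denominators that makes the zero-field limit regular.

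Inequality (\ref{main}) is a quantitative relative of the density theorems for coherent states \cite{density} and of the quantum-metric bound on Berry curvature \cite{Roy}. The relation between Chern number, density and position commutator is familiar on average \cite{Bellissard}, and for idealized bands of constant curvature \cite{PRS}. Its mathematical counterpart is the constant-curvature connection of Connes and Rieffel \cite{CR}. We use these ideas to decide exactly which algebras fit in the Hilbert space of graphene.

In the following, we first treat the momenta, then the coordinates without and with translation symmetry, and end with our conclusions.

\section{Dirac structure and GUP algebra in a magnetic field}\label{dirac}

The nearest-neighbor vectors $\vec s_1=\ell(0,-1)$ and $\vec s_{2,3}=\frac{\ell}{2}(\pm\sqrt3,1)$ generate a triangular lattice $\Lambda$. It consists of the sublattices $L_A$ and $L_B=L_A+\vec s_1$, and of the centers of the hexagons, whose area is $\Omega=3\sqrt3\,\ell^2/2$. For a perpendicular field $B$ we set
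\begin{equation*}
b=eB/\hbar\,,\qquad \alpha=b\,\Omega/2\pi\,,\qquad \epsilon=\pi\alpha/3\,,\qquad q=e^{i\epsilon}\,,
\end{equation*}
so that $\alpha$ is the number of flux quanta per hexagon. A hop by $\vec s\in\Lambda$, with the Peierls phase of the straight segment, is
\begin{equation}\label{T}
(T_{\vec s}\,\psi)(\vec r)=e^{ib\,\vec r\wedge\vec s/2}\,\psi(\vec r+\vec s)\,,\qquad
T_{\vec s}\,T_{\vec s\,'}=e^{ib\,\vec s\wedge\vec s\,'/2}\,T_{\vec s+\vec s\,'}\,,
\end{equation}
where $\vec r\wedge\vec s=r_1s_2-r_2s_1$. The phase in the product is always an integer power of $q$. In particular, the unitaries $U_j=T_{\vec s_j}$, with $j$ taken modulo 3, obey
\begin{equation}\label{U}
U_jU_{j+1}=q\,U_{j+2}^\dagger=q^2\,U_{j+1}U_j\,.
\end{equation}

The structure factor $\mathcal F_m$ is now the sum of $T_{\vec s}$ over the vectors from an $A$ atom to its $m$th neighbors. On spinors $(\psi_B,\psi_A)$ the Hamiltonian is
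\begin{equation}\label{H}
H=\sum_{m\in{\rm diag}}\eta_m\mathcal F_m\mathbf 1_2+\sum_{m\in{\rm off}}\eta_m
\begin{pmatrix}0&\mathcal F_m^\dagger\\ \mathcal F_m&0\end{pmatrix}.
\end{equation}
The overlap matrix has the same form, with the overlaps $\varsigma_m$ in place of the hoppings $\eta_m$. With the normalization of \cite{layers}, the generalized momenta are the self-adjoint operators defined by\footnote{These act on $\ell^2(\Lambda)$. The hexagon centers serve only as intermediate points in products: both $\slashed P=\sigma_xP_1+\sigma_yP_2$ and $H$ preserve the physical space $\ell^2(L_B)\oplus\ell^2(L_A)$.}
\begin{equation}
P_1+iP_2=-\frac{2\hbar}{3\ell}\,Z\,,\qquad Z\equiv\mathcal F_1=U_1+U_2+U_3\,.
\end{equation}

Let $O(\vec s)$ be the sum of the hops by $\vec s$ and by its two images under $120^\circ$ rotations. Put $W=O(\vec s_1-\vec s_2)$, so that $\mathcal F_2=W+W^\dagger$. From (\ref{T}),
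\begin{equation}\label{ZZ}
ZZ^\dagger=3+q^{-1}W+qW^\dagger\,,\qquad Z^\dagger Z=3+qW+q^{-1}W^\dagger\,,
\end{equation}
and therefore
\begin{equation}\label{W}
(q^2-q^{-2})\,W=q\,Z^\dagger Z-q^{-1}ZZ^\dagger-3(q-q^{-1})\,.
\end{equation}
The coefficient of $W$ vanishes at $B=0$. We shall see that this zero cancels in every $\mathcal F_m$.

Treat $q$ as a variable, and take coefficients in $\mathcal R=\mathbb Z[q,q^{-1}]$. Define the degree of $T_{\vec s}$ as the least number of steps $\pm\vec s_j$ that add up to $\vec s$. A product of $d$ steps has degree $d$ only when all the steps belong to one pair $\{\vec s_j,-\vec s_k\}$ with $j\ne k$. Hence, for $n,n'\ge1$ and up to terms of lower degree,
\begin{align*}
Z^n&\simeq O(n\vec s_1)\,,\qquad (Z^\dagger)^{n}\simeq O(-n\vec s_1)\,,\\
Z^n(Z^\dagger)^{n'}&\simeq q^{-nn'}O(n\vec s_1-n'\vec s_2)+q^{nn'}O(n\vec s_1-n'\vec s_3)\,,\\
Z^{n-1}W(Z^\dagger)^{n'-1}&\simeq q^{1-nn'}O(n\vec s_1-n'\vec s_2)\,.
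\end{align*}
The vectors on the right represent each nonzero rotation orbit of $\Lambda$ exactly once, and the system is triangular, with powers of $q$ on the diagonal. By induction on the degree, the operators $Z^n(Z^\dagger)^{n'}$ and $Z^nW(Z^\dagger)^{n'}$, with $n,n'\geq0$, are a basis over $\mathcal R$ of the rotation-invariant sums of hops. They remain a basis at each numerical value of $q$. Thus
\begin{equation}\label{expansion}
\mathcal F_m=\sum_{n,n'}Z^n\left(f_{nn'}+g_{nn'}W\right)(Z^\dagger)^{n'}\,,\qquad f_{nn'},\,g_{nn'}\in\mathcal R\,.
\end{equation}

At $q=\pm1$ the hops commute, and form the ring of Laurent polynomials in $U_1$ and $U_2$. The mirror $\vec s_2\leftrightarrow\vec s_3$ is then an automorphism. It fixes $Z$, $Z^\dagger$ and $\mathcal F_m$, and exchanges $W$ with $W^\dagger$. Subtracting from (\ref{expansion}) its mirror image gives
\begin{equation*}
(W-W^\dagger)\sum_{n,n'}g_{nn'}(\pm1)\,Z^n(Z^\dagger)^{n'}=0\,.
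\end{equation*}
The ring has no zero divisors, so all the $g_{nn'}$ vanish at $q=\pm1$. They are therefore divisible in $\mathcal R$ by $q-q^{-1}$. After multiplying (\ref{expansion}) by $q+q^{-1}=2\cos\epsilon$, we can eliminate $W$ with (\ref{W}). We have proved the following.

\emph{For every $m$, the operator $2\cos\epsilon\,\mathcal F_m$ is a polynomial in $Z$ and $Z^\dagger$ with coefficients in $\mathbb Z[q,q^{-1}]$. Hence, for $\alpha\notin\frac32+3\mathbb Z$ and hopping of any finite range,}
\begin{equation}\label{Dirac}
H=v_F\left(Q_0+\sigma_xQ_1+\sigma_yQ_2\right),\qquad v_F=-\frac{3\eta_1\ell}{2\hbar}\,,
\end{equation}
\emph{where the $Q_\mu$ are self-adjoint polynomials in $P_1$ and $P_2$, with coefficients regular at $B=0$.}

The same holds for the overlap matrix. For infinite range and absolutely summable hoppings, the $Q_\mu$ are norm-convergent sums of such polynomials. The first cases are
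\begin{equation}\label{examples}
\mathcal F_2=\frac{\{Z,Z^\dagger\}-6}{2\cos\epsilon}\,,\quad
\mathcal F_3=(Z^\dagger)^2-2\cos\epsilon\,Z\,,\quad
\mathcal F_4=ZZ^\dagger Z-5Z-2\cos3\epsilon\,\mathcal F_3\,.
\end{equation}

The excluded fluxes are true exceptions: \emph{for $\alpha\in\frac32+3\mathbb Z$, already $\mathcal F_2$ is not a polynomial in $Z$ and $Z^\dagger$.} Indeed, there $q=\pm i$, and (\ref{U}) is represented by $U_j=\pm e^{i\phi_j}\sigma_j$, with $\phi_1+\phi_2+\phi_3=0$. By (\ref{ZZ}), $W-W^\dagger$ is a multiple of $[Z,Z^\dagger]$. If $\mathcal F_2$ were a polynomial, $W$ would be one too, and
\begin{equation*}
{\rm tr}\,W^2=2\sum_je^{2i(\phi_j-\phi_{j+1})}
\end{equation*}
would depend only on the unitary class of $Z$. Now exchange $\phi_1$ and $\phi_2$. This reflects the real and imaginary parts of the vector $(e^{i\phi_j})_j$, and a reflection agrees on two vectors with some proper rotation. So the unitary class of $Z$ is unchanged. But ${\rm tr}\,W^2$ turns into its complex conjugate, and it is not real in general.

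With first and second neighbors only, (\ref{examples}) gives, up to a constant,
\begin{equation}\label{Pauli}
H=v_F\left(\slashed P-A\,\slashed P\slashed P+iA\,\sigma_z[P_1,P_2]\right),\qquad
A=\frac{3\ell}{2\hbar}\,\frac{\eta_2}{\eta_1\cos\epsilon}\,.
\end{equation}
The Hamiltonian of \cite{IJMPD,IP} thus acquires a flux-dependent $A$ and a Pauli term. By contrast, with $\eta_1$ and $\varsigma_1$ alone, both the Hamiltonian and the overlap matrix are functions of $\slashed P$, and no such term arises. The field therefore separates the two contributions to $A$, which enter in the same way at $B=0$.

Let us turn to the algebra. Put $z=x_1+ix_2$, where $x_i$ are the laboratory positions, and
\begin{equation*}
Z_n=\sum_{j=1}^3\omega^{n(j-1)}U_j\,,\qquad \omega=e^{2\pi i/3}\,,\qquad Z_0=Z\,,
\end{equation*}
with $n$ taken modulo 3. From (\ref{T}), $[x_i,T_{\vec s}]=-s_iT_{\vec s}$. From (\ref{U}),
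\begin{equation*}
Z_nZ_{n'}=\sum_j\omega^{(n+n')(j-1)}U_j^2+2\cos\!\Big(\epsilon+\frac{2\pi}{3}(n-n')\Big)Z^\dagger_{-n-n'}\,.
\end{equation*}
Therefore, exactly and at any flux,
\begin{equation}\label{GUP}
[z,Z_n]=i\ell Z_{n+1}\,,\qquad [z^\dagger,Z_n]=-i\ell Z_{n-1}\,,\qquad
[Z_n,Z_{n+1}]=2\sqrt3\,\sin\epsilon\;Z_{n+2}^\dagger\,.
\end{equation}
All the $[x_i,Q_\mu]$ follow by the Leibniz rule. Near the Dirac point $(4\pi/3\sqrt3\ell,0)$ we have $U_j=\omega^{j-1}e^{i\vec s_j\cdot\vec p/\hbar}$, with $\vec p$ the kinetic momentum, so $Z_1=-Z^\dagger$ and $Z_2=3$ up to $O(\ell^2)$. Then (\ref{GUP}) gives
\begin{equation*}
[z^\dagger,P_1+iP_2]=2i\hbar\,,\qquad [z,P_1+iP_2]=-i\ell\,(P_1-iP_2)\,,
\end{equation*}
which is the first-order algebra of \cite{IP} at $A=0$.

The momenta also close among themselves. Multiplication gives
\begin{equation*}
ZW=q^{-1}\left(O(2\vec s_1-\vec s_2)+Z\right)+q^2\mathcal F_3\,,
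\end{equation*}
and $WZ$ is the same with $q\to q^{-1}$. So $qZW-q^{-1}WZ=(q^3-q^{-3})\mathcal F_3$, and (\ref{W}) yields
\begin{equation}\label{Serre}
Z^2Z^\dagger-2\cos2\epsilon\;ZZ^\dagger Z+Z^\dagger Z^2
=12\sin^2\!\epsilon\;Z+4\sin2\epsilon\,\sin3\epsilon\left((Z^\dagger)^2-2\cos\epsilon\,Z\right).
\end{equation}
This is a $q$-Serre relation with lower-order terms. A $q$-deformation is thus present in graphene, in the momenta, and its parameter is set by the flux.

\section{Noncommutativity and the density of the lattice}\label{bound}

We now ask which noncommuting coordinates the $\pi$ electrons can carry. Some link to the laboratory position must be required, or any algebra could be installed by an arbitrary unitary map. We only require that the distance between the two be bounded.

Let $L=L_A\cup L_B$, and let $\mathcal D\subset\ell^2(L)$ be the domain of $z$. Take a nonzero closed subspace $\mathcal K$, whose projector $\Pi$ maps $\mathcal D$ into itself. We call \emph{coordinates of resolution $\delta$} two symmetric operators $X_1,X_2$ in $\mathcal K$, with domain $\Pi\mathcal D$, such that
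\begin{equation}\label{delta}
\|(x_1-X_1)\psi\|^2+\|(x_2-X_2)\psi\|^2\le\delta^2\|\psi\|^2\,.
\end{equation}
Positions projected on an isolated group of bands are of this kind, and so are their shifts by bounded self-adjoint operators. No symmetry and no Hamiltonian are assumed in this Section.

Put $\zeta=X_1+iX_2$, $\Pi^\perp=1-\Pi$ and $\tau=\Pi^\perp z\,\Pi^\perp$. By (\ref{delta}),
\begin{equation}\label{leak}
\|\Pi^\perp z\,\Pi\|\le\sqrt2\,\delta\,,\qquad \|\Pi^\perp z^\dagger\Pi\|\le\sqrt2\,\delta\,,
\end{equation}
and $\zeta\oplus\tau$ differs from $z$ by a bounded operator. Now $z$ is normal, with compact resolvent. It follows that $\zeta$ and $\tau$ are closed, have the same domains as their adjoints, and have discrete singular values, and that $\zeta^\dagger=X_1-iX_2$. They are also Fredholm, with
\begin{equation*}
\ind\zeta+\ind\tau=\ind z=0\,,\qquad \ind Y\equiv\dim\ker Y-\dim\ker Y^\dagger\,.
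\end{equation*}
The commutator $\Theta=-i[X_1,X_2]$ is understood as the quadratic form
\begin{equation}\label{form}
2\langle\psi,\Theta\psi\rangle=\|\zeta^\dagger\psi\|^2-\|\zeta\psi\|^2\,.
\end{equation}

Let $n_Y(R)$ be the number of eigenvalues of $Y^\dagger Y$ not exceeding $R^2$. By the min-max principle, a bounded perturbation moves each singular value by at most its norm. There are two atoms per area $\Omega$, so
\begin{equation}\label{count}
n_\zeta(R)+n_\tau(R)=\frac{2\pi R^2}{\Omega}+O(R)\,.
\end{equation}

We compare this with a lower bound, obtained by the pairing of levels familiar from supersymmetric quantum mechanics. Let $Y$ be an operator with the properties just listed. Then
\begin{equation}\label{ladder}
\ind Y=N>0\ \ \text{and}\ \ \|Y^\dagger\psi\|^2\le\|Y\psi\|^2+\beta\|\psi\|^2\ \text{for all }\psi
\quad\Longrightarrow\quad n_Y(R)\ge\frac{NR^2}{\beta}\,.
\end{equation}
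To see this, list the eigenvalues $\lambda_j$ in increasing order. The nonzero ones are the same for $Y^\dagger Y$ and $YY^\dagger$, so min-max gives
\begin{equation*}
\lambda_{j+N}(Y^\dagger Y)=\lambda_j(YY^\dagger)\le\lambda_j(Y^\dagger Y)+\beta\,.
\end{equation*}
The first $N$ eigenvalues vanish, hence $\lambda_{kN}(Y^\dagger Y)\le(k-1)\beta$. This forces $\beta>0$ and proves (\ref{ladder}).

Suppose now that the commutator has a definite sign and is bounded,
\begin{equation}\label{definite}
0<\langle\psi,\Theta\psi\rangle\le\theta\,\|\psi\|^2\qquad\text{for all nonzero }\psi\in\Pi\mathcal D\,.
\end{equation}
The opposite sign is treated by exchanging $z$ and $z^\dagger$. By (\ref{form}), $\zeta^\dagger$ has no kernel. If $\zeta$ had none either, $\zeta\zeta^\dagger$ and $\zeta^\dagger\zeta$ would have the same lowest eigenvalue. This is impossible, because $\|\zeta\psi\|<\|\zeta^\dagger\psi\|$ on the ground state of $\zeta\zeta^\dagger$. So $N=\ind\zeta\ge1$, and (\ref{ladder}) gives $n_\zeta(R)\ge NR^2/2\theta$.

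The complement of $\mathcal K$ must cancel this index, and that costs states too. We have $\ind\tau^\dagger=N$. For $\psi\in\Pi^\perp\mathcal D$, the equality $\|z\psi\|=\|z^\dagger\psi\|$ and (\ref{leak}) give
\begin{equation*}
\|\tau\psi\|^2-\|\tau^\dagger\psi\|^2=\|\Pi z^\dagger\psi\|^2-\|\Pi z\psi\|^2\le2\delta^2\|\psi\|^2\,.
\end{equation*}
Applying (\ref{ladder}) to $\tau^\dagger$, we get $n_\tau(R)=n_{\tau^\dagger}(R)-N\ge NR^2/2\delta^2-N$. We insert both bounds in (\ref{count}) and let $R\to\infty$. \emph{Any coordinates that satisfy (\ref{definite}) obey}
\begin{equation}\label{main}
N\left(\frac1\theta+\frac1{\delta^2}\right)\le\frac{4\pi}{\Omega}\,,\qquad N=\ind\zeta\ge1\,.
\end{equation}
In particular $\theta>\Omega/4\pi$, and $\delta$ diverges as $\theta$ approaches this value. The bound also covers the momentum-dependent commutators allowed in \cite{lab}, when they have a definite sign.

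When $\Theta=\theta$ is constant, (\ref{form}) says that $\zeta\zeta^\dagger=\zeta^\dagger\zeta+2\theta$. The usual ladder construction then gives
\begin{equation}\label{Fock}
\mathcal K\cong\mathfrak F\otimes\mathbb C^N\,,\qquad \zeta=\sqrt{2\theta}\,\hat a\otimes1\,,
\end{equation}
where $\hat a$ is the annihilation operator on the Fock space $\mathfrak F$. So $n_\zeta(R)=NR^2/2\theta+O(1)$. The operator $\Pi z\Pi$ is a bounded perturbation of $\zeta$, so it has the same index and the same leading count. It also satisfies the hypothesis of (\ref{ladder}) with $\beta=2\delta^2$, by the computation just done for $\tau$. Hence $\delta^2\ge\theta$, and (\ref{main}) gives a minimal length,
\begin{equation}\label{length}
\delta\ge\sqrt{\Omega/2\pi}\simeq0.64\,\ell\,.
\end{equation}

We now show that the threshold $\Omega/4\pi$ is optimal, by sampling coherent states on the lattice, as is done for the lowest Landau level in \cite{KM}. On $\mathfrak F$, with $\theta>0$, the operators $E_{\vec r}=\exp(i\,\vec r\wedge\vec X/\theta)$ satisfy
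\begin{equation}\label{E}
E_{\vec r}X_iE_{\vec r}^\dagger=X_i+r_i\,,\qquad
E_{\vec r}E_{\vec r\,'}=e^{-i\,\vec r\wedge\vec r\,'/\theta}E_{\vec r\,'}E_{\vec r}\,.
\end{equation}
The state $\varphi_{\vec r}=E^\dagger_{\vec r}|0\rangle$ is an eigenvector of $\zeta$ with eigenvalue $r_1+ir_2$. For a periodic subset $L'\subset L$, define $S:\mathfrak F\to\ell^2(L')$ by $(S\phi)(\vec r)=\langle\varphi_{\vec r},\phi\rangle$. We use the sampling theorem of Lyubarskii and of Seip and Wallst\'en \cite{sampling}: if the density of $L'$ exceeds $1/2\pi\theta$, then $S$ is bounded and $S^\dagger S$ has a bounded inverse.

Call a bounded map $Y$ between two spaces with coordinates \emph{local} if it maps domain into domain, and intertwines the coordinates up to bounded operators. Products and adjoints of local maps are local. So is a power series in a local $Y$, if $\|Y\|$ is below the radius of convergence, because $\zeta$ is closed and $\|[\zeta,Y^n]\|\le n\|Y\|^{n-1}\|[\zeta,Y]\|$. Hence, if $Y$ is local and $Y^\dagger Y$ is invertible, the isometry $Y(Y^\dagger Y)^{-1/2}$ is local.

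The map $S$ is local. Indeed,
\begin{equation*}
S\zeta^\dagger=z^\dagger S\,,\qquad
\big((S\zeta-zS)\phi\big)(\vec r)=\sqrt{2\theta}\;\langle1|E_{\vec r}\,|\phi\rangle\,,
\end{equation*}
and the second map is bounded by Schur's test, since the Gram matrix of the states $E^\dagger_{\vec r}|1\rangle$ has Gaussian decay. So $V=S(S^\dagger S)^{-1/2}$ is a local isometry, and the $VX_iV^\dagger$ are coordinates on $V\mathfrak F$ with commutator $i\theta$. For $\theta<0$ one exchanges $\zeta$ with $\zeta^\dagger$ and $z$ with $z^\dagger$, and (\ref{E}) is unchanged. Taking $L'=L$, we conclude as follows.

\emph{Graphene carries coordinates with $[X_1,X_2]=i\theta\neq0$ if and only if}
\begin{equation}\label{threshold}
|\theta|>\frac{\Omega}{4\pi}=\frac{3\sqrt3}{8\pi}\,\ell^2\,.
\end{equation}

\section{GUP algebra and quantized noncommutativity}\label{quantized}

It remains to impose the GUP. For $\vec a$ in the Bravais lattice, the magnetic translations $(M_{\vec a}\psi)(\vec r)=e^{-ib\,\vec r\wedge\vec a/2}\psi(\vec r+\vec a)$ commute with all hops, and
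\begin{equation}\label{M}
M_{\vec a}M_{\vec a'}=e^{-ib\,\vec a\wedge\vec a'}M_{\vec a'}M_{\vec a}\,.
\end{equation}
We call coordinates \emph{homogeneous} if $\mathcal K$ is invariant and they transform as the $x_i$ do,
\begin{equation}\label{hom}
M_{\vec a}X_iM_{\vec a}^\dagger=X_i+a_i\,.
\end{equation}
At $B=0$ we have $M_{\vec a}=e^{i\vec a\cdot\vec k}$. By Fourier series, (\ref{hom}) is then equivalent to $[X_i,g(\vec k)]=i\,\partial g/\partial k_i$ for all smooth periodic $g$. If $g$ equals $P_j$ around a Dirac point, this is there the GUP commutator of the laboratory position \cite{IP,layers,lab}, to all orders in $\ell$. Thus (\ref{hom}) is the form of that commutator that holds on the whole Brillouin zone, and it also makes sense in a field.

The constant, Lie-algebra and $q$-deformed models of \cite{Madore} are all relations of the form
\begin{equation*}
R^{kl}X_kX_l+c^kX_k+c=0\,,
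\end{equation*}
with numerical coefficients. Conjugate this by $M_{n\vec a}$, for all integers $n$. The terms of order $n^2$ give $R^{kl}a_ka_l=0$ for all $\vec a$, so $R^{kl}$ is antisymmetric. The terms of order $n$ then give $c^k=0$. Hence \emph{the only nontrivial relation of degree at most two that homogeneous coordinates can obey is $[X_1,X_2]=i\theta$.} This recovers the exclusion of the Lie-algebra model in \cite{IP}, and rules out $q$-deformed coordinates as well.

Let then $\theta\ne0$ be constant, and put $C=\ind\zeta=N\,{\rm sgn}\,\theta$. By (\ref{E}) and (\ref{hom}), $E_{\vec a}^\dagger M_{\vec a}$ commutes with the $X_i$. In the decomposition (\ref{Fock}) we thus have $M_{\vec a}=E_{\vec a}\otimes\gamma_{\vec a}$, with unitary $N\times N$ matrices $\gamma_{\vec a}$. For primitive vectors with $\vec u\wedge\vec v=\Omega$, (\ref{E}) and (\ref{M}) give
\begin{equation*}
\gamma_{\vec u}\gamma_{\vec v}=e^{i(1/\theta-b)\Omega}\,\gamma_{\vec v}\gamma_{\vec u}\,.
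\end{equation*}
Taking determinants,
\begin{equation}\label{det}
N\,(1/\theta-b)\,\Omega\in2\pi\mathbb Z\,.
\end{equation}

Next we compute the number of states per cell, $\nu=\sum_{\vec r\in{\rm cell}}\Pi(\vec r,\vec r)$. Let $\Pi_{\vec w}$ be the rank-$N$ projector on the coherent states centered at $\vec w\in\mathbb R^2$. Then
\begin{equation*}
\Pi=\frac{1}{2\pi|\theta|}\int d^2w\;\Pi_{\vec w}\,,\qquad M_{\vec a}\Pi_{\vec w}M_{\vec a}^\dagger=\Pi_{\vec w-\vec a}\,.
\end{equation*}
The second relation lets us trade the integral over the plane and the sum over one cell for an integral over one cell and a sum over all sites. This gives $\nu=N\Omega/2\pi|\theta|$. By (\ref{main}), $\nu<2$, and by (\ref{det}), $\nu-C\alpha$ is an integer.

Conversely, take an integer $C\ne0$ and $\nu\in(0,2)$ with $\nu-C\alpha$ an integer. Put $N=|C|$ and $\theta=C\Omega/2\pi\nu$, so that (\ref{det}) holds. We interlace $N$ copies of the previous construction, as in \cite{BQ}. Let $L'$ consist of the two atoms $\vec r_A,\vec r_B$ of one cell, repeated with periods $N\vec u$ and $\vec v$. Its density $2/N\Omega$ exceeds $1/2\pi|\theta|$, so the sampling theorem applies.

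We are free to choose the phases of the coherent states. Denoting by $e_{\vec r}$ the state on the site $\vec r$, we fix them by
\begin{equation*}
S^\dagger M_{\vec u}^{Nm}M_{\vec v}^{\,n}\,e_{\vec r_I}=E_{N\vec u}^{\,m}E_{\vec v}^{\,n}\,\varphi_{\vec r_I}\,,\qquad I=A,B\,,\quad m,n\in\mathbb Z\,.
\end{equation*}
By (\ref{det}), the pairs $(M_{\vec u}^N,M_{\vec v})$ and $(E_{N\vec u},E_{\vec v})$ commute up to the same phase. So $S$ intertwines them, and so does $V$.

The subspaces $M_{\vec u}^{\,n}V\mathfrak F$, for $n=0,\dots,N-1$, live on disjoint sets of sites. Let $\mathcal K_0$ be their sum, and on the $n$th one take the coordinates
\begin{equation*}
M_{\vec u}^{\,n}\,VX_iV^\dagger M_{\vec u}^{-n}-n\,u_i\,.
\end{equation*}
These have finite resolution and commutator $i\theta$. The formula is unchanged under $n\to n+N$, so (\ref{hom}) holds for $\vec u$ as well as for $\vec v$. This completes the classification.

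\emph{At flux $\alpha$, homogeneous coordinates with $[X_1,X_2]=i\theta\ne0$ exist if and only if}
\begin{equation}\label{theta}
\theta=\frac{\Omega}{2\pi}\,\frac{C}{\nu}\,,\qquad C\in\mathbb Z\setminus\{0\}\,,\qquad \nu\in C\alpha+\mathbb Z\,,\qquad 0<\nu<2\,.
\end{equation}
At zero field $\nu=1$, and so
\begin{equation}\label{zero}
\theta=C\,\frac{3\sqrt3}{4\pi}\,\ell^2\simeq0.413\,C\,\ell^2\,.
\end{equation}
The value $\theta=\ell^2$ would need $C=4\pi/3\sqrt3$, which is not an integer. This does not contradict the low-momentum calculation of \cite{lab}. On the lattice, a Bopp shift is discontinuous somewhere in the Brillouin zone, and on wave packets that avoid the discontinuity it produces any $\theta$ whatever. Only the values (\ref{zero}) extend to an exact realization of the algebra.

Finally, these coordinates exist on actual energy bands. Let $\mathfrak A$ be the norm closure of the finite-range operators on $\ell^2(L)$ that commute with all $M_{\vec a}$. It is the algebra of $2\times2$ matrices over the rotation algebra of angle $\alpha$. We use two known facts about local projectors $\Pi\in\mathfrak A$.
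\begin{enumerate}
\item[(i)] The index $C=\ind\Pi z\Pi$ is the Chern number, and $\nu-C\alpha$ is an integer \cite{TKNN,Bellissard}.\footnote{In our sign convention, a continuum Landau level has $C={\rm sgn}\,b$.}
\item[(ii)] Two such projectors with equal $\nu$ and $C$ are connected by a partial isometry in $\mathfrak A$. For irrational $\alpha$ this is Rieffel's cancellation theorem \cite{Rieffel}. For rational $\alpha$ it is the classification of complex vector bundles on the two-torus by rank and Chern number.
\end{enumerate}

Take any finite-range Hamiltonian in $\mathfrak A$, and let $\Pi$ project on a part of its spectrum that is separated by gaps from the rest. By the Riesz formula, $\Pi$ is local and belongs to $\mathfrak A$. If $C\ne0$, then $\Pi$ is neither 0 nor 1, so $0<\nu<2$. By (i), the construction above gives a space $\mathcal K_0$ with the same $\nu$ and $C$. Its projector $\Pi_0$ is in $\mathfrak A$, being an isolated spectral projector of $\sum_{n=0}^{N-1}M_{\vec u}^{\,n}SS^\dagger M_{\vec u}^{-n}$, which is translation invariant and has Gaussian decay.

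Now approximate the partial isometry of (ii), to within less than 1 in norm, by a finite-range $Y\in\mathfrak A$. Then $\Pi Y\Pi_0:\mathcal K_0\to\mathcal K$ is invertible and local. Its unitary part is local and commutes with the translations, so it carries the coordinates of $\mathcal K_0$ to $\mathcal K$. Conversely, any coordinates on $\mathcal K$ have $\ind\zeta=C$, and we showed that $\nu$ and this index fix $\theta$.

\emph{An isolated group of bands carries homogeneous coordinates with a constant nonzero commutator if and only if its Chern number is nonzero. In that case $\theta=C\Omega/2\pi\nu$, and no other nonzero value is possible.}

Three cases are of direct interest. An isolated Landau level has $\nu=C\alpha$, so $\theta=\hbar/eB$, with no lattice correction at any order. This makes exact the proposal of \cite{IP}. At zero field, the bands of the Haldane phase \cite{Haldane} have $C=\pm1$, and realize $|\theta|=\Omega/2\pi\simeq0.83$\,\AA$^2$ together with the exact GUP commutator and commuting momenta. In pristine graphene at zero field, complex conjugation preserves the spectral subspaces and sends $z$ to $z^\dagger$. The index then vanishes, so no spectral subspace carries coordinates that satisfy (\ref{definite}).

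\section{Conclusions}

We have shown that the generalized Dirac structure of graphene needs neither a truncation at second neighbors nor the absence of a magnetic field. Apart from the fluxes $\alpha\in\frac32+3\mathbb Z$, every finite-range Hamiltonian (\ref{H}) is a polynomial in the same two momenta. These obey the exact GUP algebra (\ref{GUP}) and the $q$-deformed relation (\ref{Serre}).

For the coordinates, the density of the atoms sets the optimal threshold (\ref{threshold}) and the minimal length (\ref{length}). Translation symmetry then leaves only the values (\ref{theta}). So $\theta$ is not a free parameter: it is fixed by the Hall conductance and the density of the bands that carry it.

This bears on the test proposed in \cite{lab}, where two momentum transfers are applied in opposite orders. For our coordinates, $e^{i\vec\kappa\cdot\vec X}$ and $e^{i\vec\kappa'\cdot\vec X}$ commute up to the phase $e^{-i\theta\,\vec\kappa\wedge\vec\kappa'}$. The final momentum is the same in both orders, and the quantized $\theta$ has to be sought in interference.

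The $X_i$ differ in general from the plain projected positions by a bounded correction. This cannot be avoided with two bands, whose Berry curvature is never a nonzero constant \cite{Varjas}. We have not determined the best resolution $\delta$ at a given $\theta$, for which we have only the lower bounds of Section~\ref{bound}.

\begin{thebibliography}{99}
\bibitem{review} A.~H.~Castro Neto, F.~Guinea, N.~M.~R.~Peres, K.~S.~Novoselov and A.~K.~Geim, Rev. Mod. Phys. \textbf{81}, 109 (2009).
\bibitem{IJMPD} A.~Iorio, P.~Pais, I.~A.~Elmashad, A.~F.~Ali, M.~Faizal and L.~I.~Abou-Salem, Int. J. Mod. Phys. D \textbf{27}, 1850080 (2018), arXiv:1706.01332.
\bibitem{IP} A.~Iorio and P.~Pais, J. Phys. Conf. Ser. \textbf{1275}, 012061 (2019), arXiv:1902.00116.
\bibitem{ADV} A.~F.~Ali, S.~Das and E.~C.~Vagenas, Phys. Lett. B \textbf{678}, 497 (2009); S.~Das, E.~C.~Vagenas and A.~F.~Ali, Phys. Lett. B \textbf{690}, 407 (2010).
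\bibitem{Madore} J.~Madore, S.~Schraml, P.~Schupp and J.~Wess, Eur. Phys. J. C \textbf{16}, 161 (2000).
\bibitem{Jackiw} R.~Jackiw, Nucl. Phys. B Proc. Suppl. \textbf{108}, 30 (2002).
\bibitem{layers} A.~Iorio, B.~Iveti\'c, S.~Mignemi and P.~Pais, Phys. Rev. D \textbf{106}, 116011 (2022), arXiv:2208.02237.
\bibitem{HHG} P.~Pais, A.~Iorio and M.~F.~Ciappina, arXiv:2610.15251.
\bibitem{lab} A.~Iorio, B.~Iveti\'c and P.~Pais, Phys. Lett. B \textbf{852}, 138630 (2024), arXiv:2306.17196.
\bibitem{Koornwinder} T.~H.~Koornwinder, Indag. Math. \textbf{36}, 357 (1974).
\bibitem{FW} C.~Farsi and N.~Watling, J. Operator Theory \textbf{30}, 243 (1993).
\bibitem{EOR} P.~Etingof, A.~Oblomkov and E.~Rains, Adv. Math. \textbf{212}, 749 (2007).
\bibitem{EJT} M.~Eliashvili, G.~I.~Japaridze and G.~Tsitsishvili, arXiv:1203.2579.
\bibitem{density} J.~Ramanathan and T.~Steger, Appl. Comput. Harmon. Anal. \textbf{2}, 148 (1995); G.~Ascensi, H.~G.~Feichtinger and N.~Kaiblinger, Trans. Amer. Math. Soc. \textbf{366}, 3865 (2014).
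\bibitem{Roy} R.~Roy, Phys. Rev. B \textbf{90}, 165139 (2014).
\bibitem{Bellissard} J.~Bellissard, A.~van Elst and H.~Schulz-Baldes, J. Math. Phys. \textbf{35}, 5373 (1994).
\bibitem{PRS} S.~A.~Parameswaran, R.~Roy and S.~L.~Sondhi, C. R. Physique \textbf{14}, 816 (2013), arXiv:1302.6606.
\bibitem{CR} A.~Connes and M.~A.~Rieffel, Contemp. Math. \textbf{62}, 237 (1987).
\bibitem{KM} E.~Kapit and E.~Mueller, Phys. Rev. Lett. \textbf{105}, 215303 (2010).
\bibitem{sampling} Yu.~I.~Lyubarskii, Adv. Soviet Math. \textbf{11}, 167 (1992); K.~Seip and R.~Wallst\'en, J. Reine Angew. Math. \textbf{429}, 107 (1992).
\bibitem{BQ} M.~Barkeshli and X.-L.~Qi, Phys. Rev. X \textbf{2}, 031013 (2012).
\bibitem{TKNN} D.~J.~Thouless, M.~Kohmoto, M.~P.~Nightingale and M.~den Nijs, Phys. Rev. Lett. \textbf{49}, 405 (1982).
\bibitem{Rieffel} M.~A.~Rieffel, Proc. London Math. Soc. \textbf{47}, 285 (1983).
\bibitem{Haldane} F.~D.~M.~Haldane, Phys. Rev. Lett. \textbf{61}, 2015 (1988).
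\bibitem{Varjas} D.~Varjas, A.~Abouelkomsan, K.~Yang and E.~J.~Bergholtz, SciPost Phys. \textbf{12}, 118 (2022).
\end{thebibliography}

\end{document}
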